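\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Amplitude bounds for individual finite-gap solutions of the focusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supremum and the infimum over space-time of the modulus of a finite-gap solution of the focusing nonlinear Schr\"odinger equation are estimated, with no assumption on the wavenumbers, frequencies or initial phases. Let $s_1\ge\dots\ge s_n$ be the imaginary parts of the branch points in the upper half-plane, and let $\rho=s_4+\dots+s_n$. If $\rho\le s_3$, which always holds for three-phase solutions, then the two extremes lie within $\rho$ of the two-phase values $s_1+s_2+s_3$ and $\max(0,s_1-s_2-s_3)$. The new bounds are attained in genus three, and the coefficient of $\rho$ is optimal in every higher genus. For arbitrary branch points, the supremum is at least $(s_1^2+s_2^2)^{1/2}$, and the supremum at each fixed time is at least $s_1+s_2-s_3-\dots-s_n$.
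\end{abstract}

\section{Introduction}

Consider the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}
i\,p_t+p_{xx}+2|p|^2p=0.
\label{nls}
\end{equation}
Its finite-gap solutions of genus $g$ are quasi-periodic waves with $g$ phases, apart from an overall complex phase factor~\cite{prev,belo}, and they are used as models of rogue waves~\cite{bet}. Such a solution is determined by a hyperelliptic curve with $n=g+1$ pairs of branch points
\begin{equation}
\lambda_j=r_j+is_j,\qquad \lambda_j^*=r_j-is_j,\qquad s_1\ge s_2\ge\dots\ge s_n>0,
\label{branch}
\end{equation}
and by an initial point on a real torus attached to the curve.

Wright~\cite{w16} proved that \emph{every} two-phase solution has maximum modulus $s_1+s_2+s_3$ and minimum modulus $\max(0,s_1-s_2-s_3)$. He remarked that in higher genus the sum of the $s_j$ need not be reached. Bertola and Tovbis~\cite{bt} then showed, in any genus, that the maximum of $|p|$ \emph{over the whole torus} is $\sum s_j$. They also showed that the nonzero critical values of $|p|$ have the form $|\sum\pm s_j|$, and that the minimum over the torus is $s_1-\sum_{j>1}s_j$ when this number is positive. A direct proof of the upper bound by commuting flows was given in~\cite{w19}, and that method has recently been carried over to the modified Korteweg--de Vries and sine-Gordon equations~\cite{w26a,w26b}.

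These later results give the extremes of a particular solution when its orbit is dense in the torus. For $g\ge3$, resonances between the wavenumbers and frequencies can confine the orbit to a proper subtorus. Smirnov, Matveenko, Semenov and Semenova~\cite{smir} pointed out that the amplitude of a three-phase solution depends on its initial phase, and they constructed examples with doubly periodic modulus. The linear counterpart of this phenomenon is the dependence of the maximum of a trigonometric polynomial on the arguments of its coefficients~\cite{neuw}. For an arbitrary solution, the only lower bounds available for $\sup|p|$ appear to be the elementary spectral bound $s_1$ and those given by averages of conserved densities.

In this paper the theorem of~\cite{w16} is extended, in its original form as a statement about every solution, to higher genus. Theorem~\ref{main} states that, if $\rho=s_4+\dots+s_n\le s_3$, then
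\[
\sup_{x,t}|p|\ \ge\ s_1+s_2+s_3-\rho,\qquad \inf_{x,t}|p|\ \le\ \max(0,\,s_1-s_2-s_3+\rho).
\]
The hypothesis is automatic in genus three. Theorems~\ref{fixedtime} and~\ref{squares} give lower bounds that need no hypothesis in any genus, and Theorem~\ref{sharp} constructs extremal solutions. The main step is Theorem~\ref{determinant}, which shows that the $x$- and $t$-flows are transversal to the phases of the lower branch points. It is proved by writing a minor of the period matrix as an average over a smaller isospectral torus.

\section{Lax Pair and the Isospectral Torus}

In the notation of~\cite{w16}, the Lax pair of equation~(\ref{nls}) is $\psi_x=\mathbb U\psi$, $\psi_t=\mathbb V\psi$, with
\begin{equation}
\mathbb U=\begin{pmatrix}-i\lambda&ip\\ ip^*&i\lambda\end{pmatrix},\qquad
\mathbb V=2\lambda\mathbb U+\begin{pmatrix}i|p|^2&-p_x\\ p_x^*&-i|p|^2\end{pmatrix}.
\label{lax}
\end{equation}
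A solution $p$ is a \emph{finite-gap solution of genus} $n-1$ if the equations $\Psi_x=[\mathbb U,\Psi]$ and $\Psi_t=[\mathbb V,\Psi]$ have a solution
\[
\Psi=i\begin{pmatrix}-f&a+ib\\ a-ib&f\end{pmatrix}
\]
of the following kind. The functions $a,b,f$ are real polynomials in $\lambda$, $f$ is monic of degree $n$, $a$ and $b$ have degree less than $n$, and the invariant polynomial
\begin{equation}
\RR(\lambda)=\det\Psi=a^2+b^2+f^2
\label{R}
\end{equation}
has only simple zeros. Since $\RR\ge0$ on the real axis, its zeros have the form~(\ref{branch}). The polynomials $a,b,f$ have no common zero, because it would be a double zero of $\RR$. The solution $p$ is the coefficient of $\lambda^{n-1}$ in $G=a+ib$.

Let $\T$ be the set of all triples $\mathbf L=(a,b,f)$ of this form with a given $\RR$, and regard $p$ as a function on $\T$. Let $w=\sqrt{\RR}=\lambda^n+\cdots$, and let $(\cdot)_+$ and $(\cdot)_-$ denote the polynomial part and the remainder of an expansion at infinity. Define vector fields $X_q$, $q\ge0$, by $X_q\Psi=[(\lambda^q\Psi/w)_+,\Psi]$, viz.,
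\begin{equation}
X_q\mathbf L=2\,\mathbf L\times\mathbf L_q,\qquad \mathbf L_q=(a_q,b_q,f_q)=(\lambda^q\mathbf L/w)_+ .
\label{flows}
\end{equation}
It is classical~\cite{prev,belo} that these fields preserve $\T$ and commute, and that $X_1=\partial_x$ and $2X_2=\partial_t$. Thus the finite-gap solutions with invariant polynomial $\RR$ are the restrictions of $p$ to the orbits of $X_1$ and $X_2$. The flow of $X_0$ for time $\tau$ multiplies $G$ by $e^{-2i\tau}$, so it does not change $|p|$. The three lemmas of this section are standard, and their short proofs are included to fix the formulas.

\begin{lemma}\label{manifold}
$\T$ is a compact real-analytic manifold of dimension $n$, and $X_0,\dots,X_{n-1}$ are independent at each of its points.
\end{lemma}
\begin{proof}
Compactness follows from $a^2,b^2,f^2\le\RR$ on the real axis. Let $H$ be a real polynomial of degree less than $2n$. Since $a,b,f$ are coprime, there are $\delta a,\delta b$ of degree less than $n$ with $H\equiv a\,\delta a+b\,\delta b$ modulo $f$, and the quotient $\delta f$ also has degree less than $n$. Hence~(\ref{R}) is a regular system of $2n$ equations in $3n$ unknowns. If $\mathbf L\times\mathbf M=0$ for a polynomial vector $\mathbf M$, then $\mathbf M$ is a polynomial multiple of $\mathbf L$. As $\mathbf L_q$ has degree exactly $q$, the fields are independent.
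\end{proof}

Define real one-forms $\omega_0,\dots,\omega_{n-1}$ on $\T$ by
\begin{equation}
\omega_l(X_q)=\text{the coefficient of }\lambda^{-1}\text{ in }\lambda^{l+q}/w,\qquad 0\le q\le n-1.
\label{pairing}
\end{equation}
These values are constant on $\T$, so the forms are closed and invariant under the flows. The value is $0$ if $l+q<n-1$ and $1$ if $l+q=n-1$.

\begin{lemma}[Dubrovin Equations]\label{dubrovin}
Let $z_1,\dots,z_n$ be the zeros of $\Pi=f+ib$, so that the points $(z_j,a(z_j))$ lie on the curve $w^2=\RR(\lambda)$. Where the $z_j$ are distinct and all $a(z_j)\ne0$,
\begin{equation}
\omega_l=\frac1{2i}\sum_{j=1}^n\frac{z_j^l\,dz_j}{a(z_j)}.
\label{abel}
\end{equation}
\end{lemma}
\begin{proof}
Put $\Pi_q=f_q+ib_q$. Equation~(\ref{flows}) gives $X_q\Pi=2ia_q\Pi-2ia\Pi_q$, so $X_qz_j=2i\,a(z_j)\Pi_q(z_j)/\Pi'(z_j)$. The right-hand side of~(\ref{abel}), evaluated on $X_q$, is therefore the sum of the finite residues of $\lambda^l\Pi_q/\Pi$. For $l\le n-1$ this function is $\lambda^{l+q}/w+O(\lambda^{-2})$ at infinity.
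\end{proof}

The next lemma is due to~\cite{w16} in genus two and to~\cite{bt,w19} in general.

\begin{lemma}[Critical Values]\label{critical}
Every nonzero critical value of $|p|$ on $\T$ belongs to the finite set $\mathcal C=\{|\sum_j\sigma_js_j|:\sigma_j=\pm1\}$.
\end{lemma}
\begin{proof}
Write $G/w=\sum_{j\ge1}g_j\lambda^{-j}$. By~(\ref{flows}),
\[
X_qG=2i\big(G\,(\lambda^qf/w)_--f\,(\lambda^qG/w)_-\big),
\]
so $X_qp=-2ig_{q+1}$. At a critical point with $p\neq0$, the numbers $p^*g_1,\dots,p^*g_n$ are real, and hence $p^*G$ is a real polynomial. After a rotation by $X_0$, we have $b=0$ and $\RR=(f+ia)(f-ia)$. Thus $f+ia=\prod_j(\lambda-r_j+i\sigma_js_j)$ for some signs $\sigma_j$, and $p=\sum_j\sigma_js_j$.
\end{proof}

\section{Deformation of the Branch Points}

Keep $s_1,\dots,s_n$ fixed, and consider the curves with branch points $d_j\pm i\eps s_j$. Let $\mathscr P$ be the open set of $(d,\eps)\in\R^n\times\R$ for which the $n$ numbers $d_j+i\eps s_j$ are distinct. Put
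\[
D=\prod_j(\lambda-d_j),\quad a=\eps\tilde a,\quad b=\eps\tilde b,\quad p=\eps\tilde p,\quad f=D+\eps^2\tilde f,\quad \RR=D^2+\eps^2\tilde\RR .
\]
Equation~(\ref{R}) becomes
\begin{equation}
\tilde a^2+\tilde b^2+2D\tilde f+\eps^2\tilde f^2=\tilde\RR,
\label{scaled}
\end{equation}
where the three unknown polynomials have degree less than $n$. This equation is also meaningful at $\eps=0$. Denote its set of solutions by $\T(d,\eps)$.

\begin{lemma}[Small-Amplitude Limit]\label{limit}
The sets $\T(d,\eps)$ are the fibres of a proper real-analytic submersion onto $\mathscr P$, and $\tilde p$, $X_q$, $\omega_l$ depend analytically on $(d,\eps)$. The fibre $\T(d,0)$ is a torus with angles $\theta_1,\dots,\theta_n$, in which
\begin{equation}
\tilde a+i\tilde b=D\sum_j\frac{s_je^{i\theta_j}}{\lambda-d_j},\qquad
\tilde p=\sum_js_je^{i\theta_j},\qquad X_q\theta_j=-2d_j^{\,q}.
\label{linear}
\end{equation}
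\end{lemma}
\begin{proof}
At $\eps=0$, $\tilde\RR=\sum_js_j^2D^2/(\lambda-d_j)^2$. Equation~(\ref{scaled}) then says that $|(\tilde a+i\tilde b)(d_j)|=s_j|D'(d_j)|$ for each $j$, and it determines $\tilde f$. This gives the first two formulas. The polynomials $\tilde a,\tilde b,f$ are coprime also at $\eps=0$, so the regularity argument of Lemma~\ref{manifold} applies everywhere.

Properness needs to be checked only as $\eps\to0$. The inequalities $\tilde a(d_j)^2+\tilde b(d_j)^2\le\tilde\RR(d_j)$ bound $\tilde a$ and $\tilde b$. The polynomial $f+D$ is bounded and has leading coefficient $2$, so the identity $(f+D)\tilde f=\tilde\RR-\tilde a^2-\tilde b^2$ bounds $\tilde f$.

In the new variables the fields~(\ref{flows}) are polynomial in all coefficients and in $(d,\eps)$. At $\eps=0$ we have $w=f=D$ and $f_q=\lambda^q$. Evaluating $X_q(\tilde a+i\tilde b)$ at $\lambda=d_j$ gives the last formula. The fields remain independent at $\eps=0$, by the Vandermonde determinant, so the forms $\omega_l$ are analytic as well.
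\end{proof}

Now let a curve~(\ref{branch}) be given. Choose distinct real numbers $d_j^0$ such that $d_j^0<d_l^0$ whenever $r_j<r_l$. Then the path
\begin{equation}
d_j(\eps)=(1-\eps)d_j^0+\eps r_j,\qquad 0\le\eps\le1,
\label{path}
\end{equation}
lies in $\mathscr P$, and its fibres $\T_\eps$ join the torus~(\ref{linear}) to $\T_1=\T$. By Ehresmann's theorem $\T$ is connected, so the flows identify it with $\R^n$ modulo a lattice. Let $\Gamma_j\in H_1(\T_\eps,\mathbb Z)$ be the continuation of the class of the $\theta_j$-circle.

From now on $k\in\{1,2\}$ is the number of independent variables in use, viz., $x$ alone or both $x$ and $t$. Put
\[
m=n-k-1\ge0,\qquad \rho_k=s_{k+2}+\dots+s_n .
\]
A continuous map $Z:(\R/2\pi\mathbb Z)^m\to\T$ is called \emph{admissible} if it sends the $m$ basic loops to the classes $\Gamma_{k+2},\dots,\Gamma_n$.

\begin{lemma}[Admissible Maps]\label{cycles}
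Suppose that $\rho_k\le s_{k+1}$, and let $\delta>0$.
\begin{enumerate}
\item There is an admissible map on whose image $|p|>s_1+\dots+s_{k+1}-\rho_k-\delta$.
\item If $k=2$, there is an admissible map on whose image $|p|<\max(0,s_1-s_2-s_3+\rho_2)+\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c>0$ with $c\notin\mathcal C$. Then $c$ is a regular value of $|\tilde p|$ on every $\T_\eps$, by Lemma~\ref{critical} for $\eps>0$ and by~(\ref{linear}) for $\eps=0$. A partition of unity gives a vector field on $\bigcup_\eps\T_\eps$ that projects to $\partial/\partial\eps$ and annihilates $|\tilde p|$ near the level $c$. Its flow maps $\T_0$ onto $\T$, preserving the classes $\Gamma_j$ and the sets $\{|\tilde p|>c\}$ and $\{|\tilde p|<c\}$. Since $\mathcal C$ is finite, it suffices to construct the maps on $\T_0$, with $\delta/2$ in place of $\delta$. The parameters will be $\theta_{k+2},\dots,\theta_n$.

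For the first map take $\theta_1=\dots=\theta_{k+1}=0$.

For the second take $\theta_1=0$, choose $0<\kappa<1$ with $(1-\kappa)\rho_2<\delta/2$, and put $v=s_1+\kappa\sum_{j\ge4}s_je^{i\theta_j}$. This number lies in the disc $|v-s_1|\le\kappa\rho_2$, on which $s_2-s_3<|v|\le s_1+\rho_2$. The law of cosines gives continuous real functions $\theta_2(v),\theta_3(v)$ on that disc with
\[
s_2e^{i\theta_2}+s_3e^{i\theta_3}=-\min(|v|,s_2+s_3)\,v/|v| .
\]
The resulting map is admissible, and $|\tilde p|\le\max(0,|v|-s_2-s_3)+(1-\kappa)\rho_2$ on its image.
\end{proof}

\section{The Period Determinant}

Whether an admissible map meets every solution is decided by the determinant
\begin{equation}
\DD=\det\Big(\int_{\Gamma_j}\omega_l\Big)_{0\le l\le m-1,\ k+2\le j\le n}.
\label{det}
\end{equation}
Assume in this section that $m\ge1$. A hat marks the objects associated with the lower branch points $\lambda_{k+2},\dots,\lambda_n$ and their conjugates alone. Thus $\hat\T$ is an $m$-dimensional torus of triples $(\hat a,\hat b,\hat f)$, and $\hat\Pi=\hat f+i\hat b$. Note that
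\begin{equation}
\hat\Pi(\lambda)\hat\Pi(\lambda^*)=|\hat f(\lambda)|^2-|\hat b(\lambda)|^2+2i\re\big(\hat f(\lambda)^*\,\hat b(\lambda)\big).
\label{product}
\end{equation}

\begin{lemma}\label{sector}
If $\im\lambda\ge\rho_k$ and $\hat\RR(\lambda)\ne0$, then $|\hat b(\lambda)|<|\hat f(\lambda)|$ at every point of $\hat\T$.
\end{lemma}
\begin{proof}
The proof is an application of Julia's lemma. Put
\[
S_\pm=\frac{\hat f\pm i\hat b}{\prod_{j\ge k+2}(\lambda-\lambda_j^*)}=1-\frac{i\kappa_\pm}{\lambda}+O(\lambda^{-2}),\qquad \kappa_\pm=\rho_k\mp\im\hat p .
\]
The claim is equivalent to $\re(S_+S_-^*)>0$. Since $\hat f^2+\hat b^2\le\hat\RR$ on the real axis, the maximum principle gives $|S_\pm|\le1$ in the upper half-plane.

If $S_\pm\not\equiv1$, then $i(1+S_\pm)/(1-S_\pm)$ is a rational Herglotz function with a pole at infinity. That pole is simple with positive coefficient, so $\kappa_\pm>0$ and the imaginary part of the function is at least $2\im\lambda/\kappa_\pm$. With $y_\pm=\kappa_\pm/(2\im\lambda)$, this reads
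\begin{equation}
\Big|S_\pm-\frac1{1+y_\pm}\Big|\le\frac{y_\pm}{1+y_\pm}.
\label{julia}
\end{equation}
Moreover $y_++y_-=\rho_k/\im\lambda\le1$.

If both $y_\pm$ are positive, then $S_\pm\neq0$ and
\[
|\arg S_+|+|\arg S_-|\le\arcsin y_++\arcsin y_-<\pi/2,
\]
because $y_+^2+y_-^2<1$. Otherwise one of the two functions is identically $1$, and the other is $\prod_{j\ge k+2}(\lambda-\lambda_j)/(\lambda-\lambda_j^*)$. The value of the latter is nonzero and, by~(\ref{julia}), lies in the disc $|S-\frac12|\le\frac12$. Its real part is therefore positive.
\end{proof}

\begin{lemma}[Averaging Formula]\label{average}
If $\rho_k\le s_{k+1}$, then
\begin{equation}
\DD=\pm\int_{\hat\T}\Phi\;\hat\omega_0\wedge\dots\wedge\hat\omega_{m-1},\qquad
\Phi=\prod_{j=1}^{k+1}\big(\hat\Pi(\lambda_j)\hat\Pi(\lambda_j^*)\big)^{-1/2},
\label{avg}
\end{equation}
with principal square roots.
\end{lemma}
\begin{proof}
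Move all the branch points along the path~(\ref{path}). The hypothesis persists for $0<\eps\le1$, so each product~(\ref{product}) occurring in $\Phi$ has positive real part, by Lemma~\ref{sector}. By Lemma~\ref{limit}, both sides of~(\ref{avg}) are then real-analytic functions of $\eps\in(0,1]$. It suffices to prove the formula for small $\eps$.

Fix disjoint discs $\Delta_j$ centered at the points $d_j^0$. On $\Delta_j$ write
\[
\RR=\varphi_j^2\,\big((\lambda-d_j)^2+\eps^2s_j^2\big),
\]
where $\varphi_j$ is holomorphic and $\varphi_j(d_j)=D'(d_j)+O(\eps)$. The function
\[
\zeta_j=\frac{w/\varphi_j-(\lambda-d_j)}{\eps s_j}
\]
maps the part of the curve over $\Delta_j$ onto an annular region. Let $\gamma_j$ be the loop $|\zeta_j|=1$, which encircles the vertical cut. Extend the angles $\theta_j$ to small $\eps$ by a smooth trivialization. By~(\ref{linear}), $\Pi$ has exactly one zero $z_j$ in each $\Delta_j$, and
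\[
z_j=d_j-i\eps s_j\sin\theta_j+O(\eps^2),\qquad a(z_j)=\eps s_jD'(d_j)\cos\theta_j+O(\eps^2).
\]
Hence $\zeta_j=e^{i\theta_j}+O(\eps)$ at the point $(z_j,a(z_j))$. Formula~(\ref{abel}) holds on a dense set, and so everywhere, since $d\lambda/w$ is regular at the branch points. Along $\Gamma_j$ the $j$th point winds once around $\gamma_j$, and the others describe contractible loops. Therefore
\begin{equation}
\int_{\Gamma_j}\omega_l=\frac1{2i}\oint_{\gamma_j}\frac{\lambda^l\,d\lambda}{w}.
\label{periods}
\end{equation}

The same description holds for the zeros $\hat z_j\in\Delta_j$, $j\ge k+2$, of $\hat\Pi$. Over these discs $w=w_0\hat w$, where
\[
w_0^2=\prod_{j\le k+1}(\lambda-\lambda_j)(\lambda-\lambda_j^*),
\]
and $w_0$ is holomorphic and positive on the real axis. The one-forms
\[
\eta_l=\frac1{2i}\sum_{j\ge k+2}\frac{\hat z_j^{\,l}\,d\hat z_j}{w_0(\hat z_j)\,\hat a(\hat z_j)},\qquad 0\le l\le m-1,
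\]
are smooth and closed on $\hat\T$. Their periods are the numbers~(\ref{periods}), up to a sign depending only on $j$. The integral over a torus of a product of closed one-forms is the determinant of their periods, so $\DD=\pm\int_{\hat\T}\eta_0\wedge\dots\wedge\eta_{m-1}$. Comparison with~(\ref{abel}) gives
\[
\eta_0\wedge\dots\wedge\eta_{m-1}=\Big(\prod_{j\ge k+2}w_0(\hat z_j)^{-1}\Big)\,\hat\omega_0\wedge\dots\wedge\hat\omega_{m-1}.
\]
The factor in parentheses has the same square as $\Phi$, and both tend to the same positive number as $\eps\to0$. Hence they are equal for small $\eps$.
\end{proof}

\begin{theorem}[Transversality]\label{determinant}
If $k\in\{1,2\}$ and $\rho_k\le s_{k+1}$, then $\DD\ne0$.
\end{theorem}
\begin{proof}
The form $\hat\omega_0\wedge\dots\wedge\hat\omega_{m-1}$ is a real invariant volume form. If $k=1$, each of the two factors of $\Phi$ has argument in $(-\pi/4,\pi/4)$. So $\re\Phi>0$, and the result follows from~(\ref{avg}).

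Let $k=2$. By invariance, $\Phi$ may be replaced by its average over the rotations generated by $\hat X_0$. These fix $\hat f$ and replace $\hat b$ by $\hat b\cos\theta+\hat a\sin\theta$. Put $\mathbf e=(\cos\theta,\sin\theta)$. By~(\ref{product}), the rotated value of $\hat\Pi(\lambda_j)\hat\Pi(\lambda_j^*)$ is
\[
Y_j=P_j(\mathbf e)+i\ell_j(\mathbf e),\qquad j=1,2,3,
\]
where $P_j$ is a real quadratic form and $\ell_j$ is a real linear form. Lemma~\ref{sector} shows that $P_j$ is positive definite. Evaluating $\int_{\R^3}\exp(-\sum Y_jy_j^2)\,dy$ in Cartesian and in polar coordinates gives the Feynman parameter formula
\[
\prod_{j=1}^3Y_j^{-1/2}=\frac1{4\pi}\int_{S^2}\Big(\sum_{j=1}^3y_j^2\,Y_j\Big)^{-3/2}dS(y).
\]
For each $y\in S^2$ the sum has the form $P(\mathbf e)+i\ell(\mathbf e)$ with $P$ positive definite. By Lemma~\ref{ring} of the Appendix, the integral over $\theta$ of its power $-3/2$ is positive. Thus the average of $\Phi$ is positive on every circle of rotations, and $\DD\ne0$.
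\end{proof}

\section{Extrema of Individual Solutions}

\begin{lemma}\label{intersect}
If $\rho_k\le s_{k+1}$, then the image of an admissible map meets every orbit of $X_0,\dots,X_k$ in $\T$.
\end{lemma}
\begin{proof}
If $m=0$ there is only one orbit, so let $m\ge1$. On the universal cover $\R^n$ of $\T$, the forms $\omega_0,\dots,\omega_{m-1}$ are the differentials of the components of a linear map $\xi:\R^n\to\R^m$. By~(\ref{pairing}), the kernel of $\xi$ is spanned by $X_0,\dots,X_k$, so the lifted orbits are the level sets of $\xi$.

A lift $\tilde Z$ of an admissible map satisfies $\xi(\tilde Z(\phi))=M\phi+N(\phi)$, where $N$ is continuous and periodic and $2\pi M$ is the matrix in~(\ref{det}). By Theorem~\ref{determinant}, $M$ is invertible. For any $\xi_0\in\R^m$, the bounded map $\phi\mapsto M^{-1}(\xi_0-N(\phi))$ has a fixed point by Brouwer's theorem. There $\xi(\tilde Z(\phi))=\xi_0$.
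\end{proof}

\begin{theorem}[Extrema in Space-Time]\label{main}
Let $p$ be any finite-gap solution of equation~(\ref{nls}) of genus $g\ge2$, with branch points~(\ref{branch}). Suppose that $\rho=s_4+\dots+s_n\le s_3$. Then
\begin{gather}
s_1+s_2+s_3-\rho\ \le\ \sup_{x,t}|p(x,t)|\ \le\ s_1+s_2+s_3+\rho,\label{sup}\\
\max(0,s_1-s_2-s_3-\rho)\ \le\ \inf_{x,t}|p(x,t)|\ \le\ \max(0,s_1-s_2-s_3+\rho).\label{inf}
\end{gather}
\end{theorem}
\begin{proof}
Take $k=2$. The values of $|p(x,t)|$ are the values of $|p|$ on one orbit of $X_0,X_1,X_2$. By Lemma~\ref{intersect}, this orbit meets the images of both maps of Lemma~\ref{cycles}, for every $\delta>0$. This proves the lower bound in~(\ref{sup}) and the upper bound in~(\ref{inf}).

The other two inequalities hold on all of $\T$ and are those of~\cite{bt}. They also follow from~(\ref{linear}), since the flow in the proof of Lemma~\ref{cycles} carries an empty set $\{|\tilde p|>c\}$ or $\{|\tilde p|<c\}$ to an empty set.
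\end{proof}

For $g=2$ we have $\rho=0$, and the theorem gives the formulas of~\cite{w16}. For $g=3$ we have $\rho=s_4\le s_3$, so there is no restriction.

\begin{corollary}[Three-Phase Solutions]\label{three}
Every finite-gap solution of genus three satisfies
\[
\sup_{x,t}|p|\ge s_1+s_2+s_3-s_4,\qquad \inf_{x,t}|p|\le\max(0,s_1-s_2-s_3+s_4).
\]
In particular, its supremum is at least one half of the maximum over its torus, and its infimum is zero whenever $s_1+s_4\le s_2+s_3$.
\end{corollary}

\section{Bounds for Arbitrary Branch Points}

At a branch point $\lambda_j$ the matrix $\Psi$ is nilpotent and nonzero. At $(x,t)=(0,0)$ it can therefore be written as $\psi\psi^TJ$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\psi^{(j)}$ be the solution of the Lax pair at $\lambda_j$ with this initial value. Since $\mathbb U$ and $\mathbb V$ are traceless, $\psi^{(j)}\psi^{(j)T}J$ satisfies the same linear equations as $\Psi(\lambda_j)$, so the two agree everywhere. By the compactness of $\T$, $|\psi^{(j)}|$ is bounded above and away from zero on $\R^2$, and the first derivatives of $\psi^{(j)}$ are bounded.

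For $\psi=\psi^{(j)}$ define
\[
h_j=\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2},\qquad u_j=\frac{2i\psi_1\psi_2^*}{|\psi|^2},\qquad\text{so that}\qquad h_j^2+|u_j|^2=1 .
\]
The $x$-part of the Lax pair gives
\begin{equation}
(|\psi|^2)_x=2s_jh_j|\psi|^2,\qquad (|\psi|^2h_j)_x=2|\psi|^2\big(s_j-\re(p^*u_j)\big).
\label{spin}
\end{equation}

\begin{theorem}[Extrema at a Fixed Time]\label{fixedtime}
Every finite-gap solution of genus $g\ge1$ satisfies, at every time $t$,
\[
\sup_x|p(x,t)|\ \ge\ s_1+s_2-s_3-\dots-s_n .
\]
\end{theorem}
\begin{proof}
If $\rho_1\le s_2$, apply Lemmas~\ref{cycles} and~\ref{intersect} with $k=1$. If $\rho_1>s_2$, it suffices to prove the well-known inequality $\sup_x|p|\ge s_1$. If this failed, then by~(\ref{spin}) the $x$-derivative of the bounded function $|\psi^{(1)}|^2h_1$ would be bounded below by a positive constant, which is impossible.
\end{proof}

\begin{theorem}\label{squares}
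Every finite-gap solution of genus $g\ge1$ satisfies
\[
\sup_{x,t}|p(x,t)|^2\ \ge\ s_1^2+s_2^2 .
\]
\end{theorem}
\begin{proof}
Write $\psi=\psi^{(1)}$, $\chi=\psi^{(2)}$ and $\varpi=|\psi|^2|\chi|^2$. Let $\langle\cdot\rangle$ be the limit of the averages with weight $\varpi$ over expanding squares in the $(x,t)$-plane. The squares are chosen so that the finitely many limits below exist. If $\varpi F$ is the divergence of a bounded field, then $\langle F\rangle=0$. Applying this to $(\varpi h_1)_x$ and $(\varpi h_2)_x$, and using~(\ref{spin}), gives
\begin{equation}
\langle\re(p^*u_1)\rangle=s_1+s_2K,\qquad\langle\re(p^*u_2)\rangle=s_2+s_1K,\qquad K=\langle h_1h_2\rangle .
\label{first}
\end{equation}

The time flow enters through the bounded function $W=\psi_1\chi_2-\psi_2\chi_1$. By~(\ref{lax}),
\[
W_x=i(\lambda_2-\lambda_1)E,\qquad W_t=2i(\lambda_2-\lambda_1)\big((\lambda_1+\lambda_2)E+E_1\big),
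\]
where $E=\psi_1\chi_2+\psi_2\chi_1$ and $E_1=p^*\psi_1\chi_1-p\psi_2\chi_2$. Expansion shows that
\[
2|E|^2=\varpi\big(1-h_1h_2+\re(u_1u_2^*)\big),\qquad 2\im(E^*E_1)=-\varpi\re\big(p^*(u_1+u_2)\big).
\]
Consequently
\[
\frac{\im(W_x^*W_t)}{|\lambda_2-\lambda_1|^2\,\varpi}=(s_1+s_2)\big(1-h_1h_2+\re(u_1u_2^*)\big)-\re\big(p^*(u_1+u_2)\big).
\]
The Jacobian $2\im(W_x^*W_t)=\partial_x\im(W^*W_t)-\partial_t\im(W^*W_x)$ is the divergence of a bounded field. So the right-hand side has mean zero, and~(\ref{first}) gives $\langle\re(u_1u_2^*)\rangle=2K$.

Now expand $\langle|p-s_1u_1-s_2u_2|^2\rangle$. The terms containing $K$ cancel, leaving
\[
\langle|p|^2\rangle=s_1^2+s_2^2+\big\langle s_1^2h_1^2+s_2^2h_2^2+|p-s_1u_1-s_2u_2|^2\big\rangle\ \ge\ s_1^2+s_2^2 .\qedhere
\]
\end{proof}

\section{Example Solutions}

The following resonant solutions show that Theorems~\ref{main} and~\ref{fixedtime} are sharp.

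\begin{theorem}[Extremal Solutions]\label{sharp}
Let $s_1\ge\dots\ge s_n>0$ be given.
\begin{enumerate}
\item Suppose that $n\ge4$ and $s_4\,(4/s_1+4/s_2+1/s_3)<1$. Then for some real parts $r_j$ there is a finite-gap solution with
\begin{align*}
\max_{x,t}|p|&=s_1+s_2+s_3-s_4+(s_5+\dots+s_n),\\
\inf_{x,t}|p|&\ge s_1-s_2-s_3+s_4-(s_5+\dots+s_n).
\end{align*}
\item Suppose that $n\ge3$ and $\sum_{j\ge3}s_j\big((j-2)^2/s_1+(j-1)^2/s_2\big)<1$. Then for some real parts $r_j$ there is a finite-gap solution with
\[
\max_x|p(x,0)|=s_1+s_2-s_3-\dots-s_n .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The scaling $p\mapsto\eps^{-1}p(x/\eps,t/\eps^2)$ preserves equation~(\ref{nls}) and divides the branch points by $\eps$. So it is enough to prove the statements for $\tilde p$ on some $\T(d,\eps)$ with $\eps>0$.

Work near a point $(d^0,0)\in\mathscr P$. For $\sigma\in\{\pm1\}^n$, let $O_\sigma$ be the point with $b=0$ and $f+ia=\prod_j(\lambda-d_j+i\eps\sigma_js_j)$. It depends analytically on $(d,\eps)$, and $\tilde p(O_\sigma)=\sum\sigma_js_j$. Let $\vartheta_1,\dots,\vartheta_n$ be the angles that vanish at $O_{(1,\dots,1)}$ and whose differentials are the constant combinations of the $\omega_l$ with $\int_{\Gamma_i}d\vartheta_j=2\pi\delta_{ij}$. They are analytic in $(d,\eps)$ and reduce to the $\theta_j$ at $\eps=0$. The rates $X_q\vartheta_j$ are constant on each torus. The orbits of $X_0$ are closed loops in a fixed homology class, so $X_0\vartheta_j=-2$ for all $(d,\eps)$.

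The involution $b\mapsto-b$ reverses every field~(\ref{flows}) and fixes every $O_\sigma$, so it acts by $\vartheta\mapsto-\vartheta$. By continuity from $\eps=0$, it follows that $e^{i\vartheta_j}=\sigma_j$ at $O_\sigma$. Also $\re\tilde p$ is even in $\vartheta$, so each $O_\sigma$ is a critical point of $\re\tilde p$.

For integers $\nu_i$, the inequality $|\sin(y+z)|\le|\sin y|+|\sin z|$ and the Cauchy--Schwarz inequality give
\begin{equation}
1-\cos\sum_i\nu_i\theta_i\ \le\ \Big(\sum_i\frac{\nu_i^2}{s_i}\Big)\sum_is_i(1-\cos\theta_i).
\label{cs}
\end{equation}

\emph{Part 1.} Take $(d^0_1,d^0_2,d^0_3,d^0_4)=(1,-1,-2,2)$ and $d^0_j=j$ for $j\ge5$. Put $\Theta=\vartheta_4-2\vartheta_1+2\vartheta_2-\vartheta_3$, so that $X_0\Theta=0$. By~(\ref{linear}), $X_1\Theta=X_2\Theta=0$ at $(d^0,0)$. The Jacobian of these two equations with respect to $(d_3,d_4)$ is a nonzero multiple of $d^0_3-d^0_4$. Hence they have a solution $d(\eps)\to d^0$ for small $\eps$. The set $\mathcal Y=\{\Theta=\pi\}$ is then invariant under $X_0,X_1,X_2$, and in particular $\max_{\mathcal Y}|\tilde p|=\max_{\mathcal Y}\re\tilde p$.

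Let $\kappa=s_4(4/s_1+4/s_2+1/s_3)<1$ and $A=\sum_js_j-2s_4$. At $\eps=0$, inequality~(\ref{cs}) gives, on $\mathcal Y$,
\[
A-\re\tilde p\ \ge\ (1-\kappa)\sum_{j\ne4}s_j(1-\cos\theta_j).
\]
So $\re\tilde p$ has a unique, nondegenerate, global maximum on $\mathcal Y$. It is located at the point $O_\sigma$ for which only $\sigma_4$ is negative. For small $\eps$, the function $\re\tilde p$ is $C^2$-close to its limit, and $O_\sigma$ is still critical with value $A$. Hence $O_\sigma$ remains the global maximum, and the solution through $O_\sigma$ has $\max|\tilde p|=A$.

Every point of $\mathcal Y$ can be rotated by $X_0$ to $\vartheta_1=0$. On that slice put $\vartheta_j=\pi+\phi_j$ for $j\ne1,4$, so that $\vartheta_4=\phi_3-2\phi_2$. Let $B=s_1+s_4-\sum_{j\neq1,4}s_j$. At $\eps=0$, inequality~(\ref{cs}) gives
\[
\re\tilde p-B\ \ge\ (1-\kappa)\sum_{j\ne1,4}s_j(1-\cos\phi_j).
\]
The point $\phi=0$ is again one of the $O_\sigma$. The same perturbation argument shows that $|\tilde p|\ge B$ on $\mathcal Y$ for small $\eps$.

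\emph{Part 2.} Take $d_j^0=j-1$, and put $\Theta_j=\vartheta_j+(j-2)\vartheta_1-(j-1)\vartheta_2$ for $j\ge3$. The equations $X_1\Theta_j=0$ hold at $(d^0,0)$, and by~(\ref{linear}) they can be solved for $d_3,\dots,d_n$ when $\eps$ is small. The set $\{\Theta_3=\dots=\Theta_n=\pi\}$ is then invariant under $X_0$ and $X_1$. By~(\ref{cs}) and the hypothesis, at $\eps=0$ the function $\re\tilde p$ has a unique nondegenerate maximum on this set, at $O_{(1,1,-1,\dots,-1)}$. The proof concludes as in Part 1.
\end{proof}

For $n=4$, the solution of Part 1 gives equality in both bounds of Corollary~\ref{three}. For instance, if $(s_1,s_2,s_3,s_4)=(30,10,10,1)$, its modulus has infimum $11$ and maximum $49$, whereas the extremes over its torus are $9$ and $51$.

For $n>4$, take $s_5,\dots,s_n$ arbitrarily small compared with $s_4$. Part 1 then shows that the coefficient $1$ of $\rho$ cannot be reduced in the lower bound of~(\ref{sup}) or in the upper bound of~(\ref{inf}). It also proves that in every genus $g\ge3$ there are solutions whose modulus stays a fixed distance below $\sum s_j$, as anticipated in~\cite{w16}. Part 2 gives equality in Theorem~\ref{fixedtime} in every genus $g\ge2$.

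\section{Conclusion}

The two-phase formulas of~\cite{w16} persist for each individual solution of higher genus, resonant or not. The error is at most the sum of the imaginary parts of the remaining branch points, provided that this sum does not exceed $s_3$. Thus all three-phase solutions are covered, with sharp bounds. In all genera, and without any condition on the branch points, there is a sharp lower bound for the supremum at each fixed time, and the supremum over space-time is at least $(s_1^2+s_2^2)^{1/2}$.

Two questions are left open. For $g\ge4$ and $\rho>s_3$ the proof of Lemma~\ref{average} breaks down, and it is not decided here whether the lower bound in~(\ref{sup}) still holds. The bound of Theorem~\ref{squares} is not claimed to be optimal, and the best lower bound in terms of $s_1$ and $s_2$ alone remains to be found.

\section{Appendix -- A Positive Elliptic Integral}

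The proof below rotates the contour to the principal axes of a quadratic form. This is the device used by Gauss for the attraction of an elliptic ring~\cite{gauss}.

\begin{lemma}\label{ring}
Let $P$ be a positive definite real quadratic form and $\ell$ a real linear form on $\R^2$, and let $\mathbf e=(\cos\theta,\sin\theta)$. Then, with the principal branch,
\[
I=\int_0^{2\pi}\big(P(\mathbf e)+i\ell(\mathbf e)\big)^{-3/2}d\theta>0 .
\]
\end{lemma}
\begin{proof}
Regard $\R^2$ as the plane orthogonal to $\mathbf e_3$ in $\R^3$, and write $Q[\mathbf y]=\mathbf y^TQ\mathbf y$. Put $\mathbf n=\mathbf e+i\mathbf e_3$. The real symmetric matrix $Q=\left(\begin{smallmatrix}P&\ell^T/2\\ \ell/2&0\end{smallmatrix}\right)$ satisfies $Q[\mathbf n]=P(\mathbf e)+i\ell(\mathbf e)$. Since $\mathbf n^T\mathbf n=0$, a multiple of the identity may be subtracted from $Q$. Hence assume that $Q$ is positive semidefinite and that $Q\mathbf v_0=0$ for a unit vector $\mathbf v_0$.

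Choose the sign of $\mathbf v_0$ and an orthonormal basis $\mathbf v_0,\mathbf v_1,\mathbf v_2$ so that $\mathbf e_3=\cos\alpha\,\mathbf v_0+\sin\alpha\,\mathbf v_1$ with $0\le\alpha\le\pi/2$. For $0\le\beta\le\alpha$, define
\[
\mathbf n_\beta(\theta)=\cos\theta\,(\cos\beta\,\mathbf v_1-\sin\beta\,\mathbf v_0)+\sin\theta\,\mathbf v_2+i(\cos\beta\,\mathbf v_0+\sin\beta\,\mathbf v_1).
\]
Then $\mathbf n_\alpha$ is $\mathbf n$, up to a change $\theta\mapsto\pm\theta+\theta_0$, and so $\re Q[\mathbf n_\alpha]>0$. At $\theta=0$ this reads $Q[\mathbf v_1]\cos2\alpha>0$. Therefore $\alpha<\pi/4$.

With $y_1=\cos\beta\cos\theta$ and $y_2=\sin\theta$,
\[
\re Q[\mathbf n_\beta]=Q[y_1\mathbf v_1+y_2\mathbf v_2]-Q[\mathbf v_1]\,\big(y_1^2\tan^2\beta+y_2^2\sin^2\beta\big).
\]
As a quadratic form in $(y_1,y_2)$, the right-hand side is positive definite at $\beta=\alpha$, and it increases as $\beta$ decreases. Hence $\re Q[\mathbf n_\beta]>0$ for all $\theta$ and all $0\le\beta\le\alpha$.

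The function $F(\mathbf y)=-(\mathbf e_3^T\mathbf y)^2\,Q[\mathbf y]^{-3/2}$ is therefore holomorphic near all the curves $\mathbf n_\beta$, and it is homogeneous of degree $-1$. Direct differentiation gives $\partial_\beta\mathbf n_\beta=i\cos\theta\,\mathbf n_\beta-i\sin\theta\,\partial_\theta\mathbf n_\beta$. By Euler's identity,
\[
\partial_\beta F(\mathbf n_\beta)=-i\,\partial_\theta\big(\sin\theta\,F(\mathbf n_\beta)\big),
\]
so $\int_0^{2\pi}F(\mathbf n_\beta)\,d\theta$ does not depend on $\beta$. At $\beta=\alpha$ it equals $I$. At $\beta=0$ the imaginary part of the integrand changes sign under $\theta\mapsto\theta+\pi$, and hence
\[
I=\int_0^{2\pi}\frac{\cos^2\alpha-\sin^2\alpha\,\cos^2\theta}{Q[\cos\theta\,\mathbf v_1+\sin\theta\,\mathbf v_2]^{3/2}}\,d\theta .
\]
The integrand is positive because $\alpha<\pi/4$.
\end{proof}

\end{document}
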